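# Optimal Rigidity of Time-Invariant Coherence in Multiqubit Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some multiqubit states keep all their coherence in a transversal basis while they undergo dephasing. The known structural conditions for this effect assume exact invariance, which no experiment can establish. Here we determine what approximate invariance implies for arbitrary states of any number of qubits. A state of entropy $S$ that loses $\ell$ bits of coherence over its whole evolution has infidelity at most $10\sqrt{(1+S)\ell}$ with an exactly frozen state. Below one bit of entropy the bound improves to $130\,\ell/(1-S)$. For entropy bounds of at least half a bit, these estimates give the worst case up to universal constants, so the stability exponent changes from $1$ to $1/2$ at exactly one bit. At large entropy rigidity fails: weakly polarised product states can retain diverging coherence with vanishing loss while becoming orthogonal to every exactly frozen state.

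---

Coherent superpositions are a resource for quantum sensing and computation, and noise usually depletes them [1,2]. Bromley, Cianciaruso and Adesso found an exception [3]. For a two-parameter family of generalised Bell diagonal (BD) states of an even number of qubits, every valid distance-based measure of coherence stays constant under transversal dephasing. Silva *et al.* observed this effect by nuclear magnetic resonance with two and four qubits, and bounded the coherence of other states from below by that of BD states [4]. Yu *et al.* then proved that, under strictly incoherent channels, all measures are frozen precisely when the relative entropy of coherence is frozen, and gave examples for every number of qubits [5]. Bai and Du obtained explicit freezing conditions for two further classes of states [6].

These freezing criteria all concern exact equalities. An experiment can only show that little coherence is lost. It is then natural to ask whether a nearly flat coherence curve must come from a state close to an exactly frozen one, especially in a large system.

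This Letter answers that question for every state of $N$ qubits, with $N$ even or odd. The answer is governed by the entropy of the state. We bound the distance to the frozen states independently of $N$ and show that the bounds have the optimal order. We also exhibit asymptotically time-invariant coherence far from all exactly frozen states. The work is theoretical, and complete proofs are given in the Supplemental Material.

We keep the setting of Ref. [4]. The reference basis is the plus/minus basis $\{|\pm\rangle\}^{\otimes N}$. The phase damping channel $\Lambda_t$ multiplies the off-diagonal elements of qubit $j$, in the computational basis, by $\lambda_j=e^{-t/T_j}$. Let $p$ and $q$ be the outcome distributions of a state $\rho$ in the plus/minus and computational bases. We write $H$ and $S$ for the Shannon and von Neumann entropies, in bits. The relative entropy of coherence $C(\rho)=H(p)-S(\rho)$ [2] is non-increasing under $\Lambda_t$ and tends to $N-H(q)$. The total loss of coherence is therefore

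$$
\ell(\rho)=C(\rho)-\lim_{t\to\infty}C(\Lambda_t\rho)=H(p)+H(q)-N-S(\rho). \tag{1}
$$

For binary strings $u,v\in\mathbb F_2^N$, put $X^u=\bigotimes_j\sigma_1^{u_j}$ and $Z^v=\bigotimes_j\sigma_3^{v_j}$. Let $\mathcal F_N$ be the set of states

$$
\sigma=\frac1{2^N}\Big(\sum_{u\in V^\perp}\xi_uX^u\Big)\Big(\sum_{v\in V}\zeta_vZ^v\Big), \tag{2}
$$

where $V$ is any linear subspace of $\mathbb F_2^N$, $\xi_0=\zeta_0=1$, and both brackets are positive semidefinite. The brackets commute, and every coherence measure is time-invariant on these states. The states of Refs. [3,4] are the special case $2^{-N}(\mathbb I+c_1\sigma_1^{\otimes N})(\mathbb I+c_3\sigma_3^{\otimes N})$ with $N$ even.

Equation (1) is the deficit in the entropic uncertainty relation for mixed states [7–9]. Its zeros were found for pure states in Ref. [10], and for mixed states and cyclic Fourier bases by Coles, Yu and Zwolak [11]. The family (2) is the multiqubit counterpart of their list, and we claim no novelty for the exact case. Our subject is the infidelity

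$$
\eta(\rho)=1-\max_{\sigma\in\mathcal F_N}F(\rho,\sigma),\qquad F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2 . \tag{3}
$$

Our main result is the following. *For every $N$ and every $N$-qubit state $\rho$, with loss $\ell=\ell(\rho)$ and entropy $S=S(\rho)$,*

$$
\eta(\rho)\le 3\sqrt{N\ell}, \tag{4a}
$$

$$
\eta(\rho)\le 10\sqrt{(1+S)\,\ell}, \tag{4b}
$$

$$
\eta(\rho)\le \frac{130\,\ell}{1-S}\qquad\text{if } S<1. \tag{4c}
$$

The approximating frozen state is constructed from $p$, $q$ and $S$ alone. Setting $\ell=0$ shows that $\mathcal F_N$ contains all the exactly frozen states.

The dependence on loss and entropy is optimal. Let $\Omega(\ell_0,s)$ be the supremum of $\eta$ over all $N$ and all states with $\ell\le\ell_0$ and $S\le s$. *For $0<\ell_0\le1$,*

$$
\Omega(\ell_0,s)\asymp
\begin{cases}
\min\{\ell_0/(1-s),\ \sqrt{\ell_0}\}, & \tfrac12\le s<1,\\[2pt]
\min\{1,\ \sqrt{s\,\ell_0}\}, & s\ge1,
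\end{cases} \tag{5}
$$

*where $\asymp$ means that the ratio lies between two positive universal constants.* Likewise, the worst case for fixed $N$ has order $\min\{1,\sqrt{N\ell_0}\}$.

A single qubit shows why one bit is special. Its frozen states form the $x$ and $z$ axes of the Bloch ball, and the loss is only quartic in their plane near the point where they cross. That point has one bit of entropy. By Eq. (4c), no system of any size has such a degeneracy at lower entropy. The two-qubit and four-qubit target states of Ref. [4] have $S\approx0.61$ and $S\approx2.61$, so they lie on opposite sides of this threshold.

At large entropy a further kind of time-invariance appears. Consider

$$
\rho_N=\Big(\frac{\mathbb I+y(\sigma_1+\sigma_3)}2\Big)^{\otimes N},\qquad 0<y\le\tfrac12 . \tag{6}
$$

*At all times $t$, and for all $\sigma\in\mathcal F_N$,*

$$
C(\Lambda_t\rho_N)\ge\frac{Ny^2}{2\ln2},\qquad \ell(\rho_N)\le Ny^4,\qquad F(\rho_N,\sigma)\le e^{-Ny^2/8}. \tag{7}
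$$

For $y=N^{-1/3}$, these states keep at least $0.72N^{1/3}$ bits of coherence forever and lose at most $N^{-1/3}$ bits. Yet their fidelity with every exactly frozen state, entangled or not, is at most $e^{-N^{1/3}/8}$. No bound depending on $\ell$ alone can therefore force $\eta$ to be small. For comparison, generalised BD states carry at most one bit of coherence.

These results differ from approximate reversibility. Berta, Wehner and Wilde showed that a small uncertainty deficit allows a measurement to be approximately undone [12]. Similarly, the recovery map of Junge *et al.* [13], inserted in the argument of Ref. [5], shows that the trace-norm coherence never drops by more than $2\sqrt{0.7\ell}$. Such statements hold for the states (6) too, so they cannot by themselves place a state near $\mathcal F_N$.

Our proof combines recovery with a combinatorial step. A small loss forces two random binary strings, built from $p$ and $q$, to be orthogonal with high probability. This is the setting of approximate duality, introduced by Ben-Sasson and Ron-Zewi [14], and the states (6) are quantum analogues of the sparse-vector example from that subject [15]. We round the two strings to exactly orthogonal subspaces. The central new estimate bounds the cost of this rounding by the von Neumann entropy of $\rho$.

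The bounds can also be applied after a finite observation time. The loss $\ell_t=C(\rho)-C(\Lambda_t\rho)$ satisfies

$$
\kappa_t\,\ell\le\ell_t\le\ell,\qquad \kappa_t=\prod_{j=1}^N\big(1-e^{-t/T_j}\big). \tag{8}
$$

Thus Eqs. (4) hold with $2\ell_t$ in place of $\ell$ once $t\ge\ln(2N)\max_jT_j$. A time of logarithmic order is necessary in general. Further Pauli noise, such as relaxation at infinite temperature, can only increase the observed loss, so the conclusions remain valid in its presence. For the relaxation times and the $0.5$ s window of the two-qubit experiment in Ref. [4], $\kappa_t\approx0.41$.

To summarise, nearly time-invariant coherence implies proximity to the explicit family (2) whenever $(1+S)\ell$ is small, and this condition cannot be weakened in order of magnitude. We have not optimised the numerical constants, and we do not claim that Eq. (5) extends uniformly to $s\to0$.

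In practice, the two regimes have different uses. At low entropy, a flat coherence curve certifies the structure of the prepared state with a precision independent of its size. At high entropy, many bits of coherence can be almost perfectly preserved using only identical, weakly polarised spins. Whether these product states are useful in sensing tasks is left open.

---

# Supplemental Material

## Theoretical details

### 1. Notation and quoted results

Let $G=\mathbb F_2^N$ and $d=2^N$. Label the plus/minus basis by $x\in G$, so that

$$
X^u|x\rangle=(-1)^{u\cdot x}|x\rangle,\qquad Z^v|x\rangle=|x+v\rangle .
$$

The computational basis is $|\hat z\rangle=d^{-1/2}\sum_x(-1)^{x\cdot z}|x\rangle$. Put $P=\sum_xp(x)|x\rangle\langle x|$ and $Q=\sum_zq(z)|\hat z\rangle\langle\hat z|$.

Complete dephasing is the channel $\Lambda_\infty(Y)=d^{-1}\sum_vZ^vYZ^v$. It satisfies $\Lambda_\infty\rho=Q$, $\Lambda_\infty P=\mathbb I/d$ and $\Lambda_\infty\Lambda_t=\Lambda_\infty$. If $Y$ is diagonal in one of the two bases and $Y'$ in the other, then

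$$
d\,\mathrm{Tr}(YY')=\mathrm{Tr}\,Y\ \mathrm{Tr}\,Y'. \tag{S1}
$$

With $h$ the binary entropy, we define

$$
\chi(y)=1-h\Big(\frac{1+y}2\Big)=\sum_{n\ge1}\frac{y^{2n}}{2n(2n-1)\ln2},\qquad |y|\le1 .
$$

The coefficients are positive and sum to $\chi(1)=1$, so

$$
\frac{y^2}{2\ln 2}\le\chi(y)\le y^2. \tag{S2}
$$

Besides the convexity of $C$ and its monotonicity under incoherent channels [2], we use four published results.

(i) For any state of $k$ qubits, the outcome entropies in the plus/minus and computational bases sum to at least $k$ [7].

(ii) For Hermitian $K_1,K_2$, one has $\mathrm{Tr}\,e^{K_1+K_2}\le\mathrm{Tr}\big[(e^{K_1/2}e^{K_2/2})^2\big]$ [16].

(iii) The function $\sqrt F$ is concave in each argument. The function $\sqrt{1-F}$ is a metric and is at least half the trace-norm distance. For states $MM^\dagger$ and $M'M'^\dagger$, Uhlmann's theorem gives $\sqrt{F(MM^\dagger,M'M'^\dagger)}\ge|\mathrm{Tr}\,M'^\dagger M|$ [17].

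(iv) The decrease of relative entropy under a channel is at least $-\log_2$ of the fidelity $F$ achieved by the universal recovery map (Theorem 2.1 and Remark 2.2 of Ref. [13]). We need only the pair $(\rho,P)$ and the channel $\Lambda_\infty$. The decrease is then $S(\rho\|P)-S(Q\|\mathbb I/d)=\ell$, and the map is

$$
\mathcal R(Y)=d\int_{\mathbb R}\beta(\omega)\,P^{\frac{1-i\omega}2}\Lambda_\infty(Y)P^{\frac{1+i\omega}2}\,\mathrm d\omega,\qquad \beta(\omega)=\frac{\pi/2}{\cosh\pi\omega+1}.
$$

Here powers of zero are zero, and $\beta$ is the logistic probability density with mean $0$ and variance $1/3$. The state $\tau=\mathcal R(Q)$ therefore obeys

$$
1-F(\rho,\tau)\le1-2^{-\ell}\le0.7\,\ell. \tag{S3}
$$

### 2. Exactly frozen states

The states (2) are the products $\sigma=dPQ$ in which $p$ is invariant under translations by $V$ and $q$ under translations by $V^\perp$. The two factors commute, because $X^u$ and $Z^v$ commute when $u\cdot v=0$. By Eq. (S1), the outcome distributions of $\sigma$ are indeed $p$ and $q$.

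For fixed $\omega$, the operators $P^{(1-i\omega)/2}Z^v$, $v\in G$, are the Kraus operators of a channel, since $\sum_vZ^vPZ^v=\mathbb I$. Each has at most one nonzero entry in every row and column, so the channel is strictly incoherent. It maps $\Lambda_t\sigma$ to $dPQ=\sigma$. As in Ref. [5], conversion in both directions by incoherent channels makes every coherence measure constant.

For a general $\rho$, the mixture $\mathcal R$ of these channels maps $\Lambda_t\rho$ to $\tau$. Let $C_D$ be the distance from the incoherent states in a contractive metric $D$. Then

$$
C_D(\rho)\le D(\rho,\tau)+C_D(\tau)\le D(\rho,\tau)+C_D(\Lambda_t\rho).
$$

Together with Eq. (S3), this gives the trace-norm estimate quoted in the main text.

### 3. Conditions for nearly time-invariant coherence

#### a. Reduction to binary strings

We now prove Eqs. (4). Define the real unit vectors

$$
f(u)=\frac1{\sqrt d}\sum_x(-1)^{u\cdot x}\sqrt{p(x)},\qquad g(v)=\frac1{\sqrt d}\sum_z(-1)^{v\cdot z}\sqrt{q(z)},
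$$

and the probability distributions $\mu=f^2$ and $\nu=g^2$. Set

$$
\varphi(v)=\mu\{u:u\cdot v=1\},\qquad \psi(u)=\nu\{v:u\cdot v=1\},
$$

$$
\varepsilon=\sum_v\nu(v)\varphi(v)=\sum_u\mu(u)\psi(u).
$$

Note that $\varphi(0)=0$ and $\varphi(v+w)\le\varphi(v)+\varphi(w)$. All three bounds use the next two estimates.

First, *a small loss makes $\mu$ and $\nu$ almost orthogonal:*

$$
\varepsilon\le0.35\,\ell. \tag{S4}
$$

This is a quantitative counterpart of the equality conditions of Ref. [11]. We prove it by using (ii) in the Golden–Thompson argument of Ref. [9]. By continuity we may assume $\rho>0$. Put $K=\ln P+\ln Q+\ln d$. The Gibbs variational principle gives

$$
\ln\mathrm{Tr}\,e^K\ge\mathrm{Tr}\,\rho K+S\ln2=-\ell\ln2 .
$$

We have $\sqrt P=d^{-1/2}\sum_uf(u)X^u$ and $\sqrt Q=d^{-1/2}\sum_vg(v)Z^v$. Hence, by (ii),

$$
2^{-\ell}\le d\,\mathrm{Tr}\big[(\sqrt P\sqrt Q)^2\big]=\sum_{u,v}\mu(u)\nu(v)(-1)^{u\cdot v}=1-2\varepsilon .
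$$

This proves Eq. (S4).

Second, *for any subspace $V$, with $a=1-\mu(V^\perp)$ and $b=1-\nu(V)$,*

$$
\sqrt{\eta(\rho)}\le\sqrt{0.7\,\ell}+\sqrt{\tfrac43a+b}. \tag{S5}
$$

We may assume $\frac43a+b<1$, since otherwise the claim is trivial. Averaging $\sqrt p$ over the cosets of $V$ projects it orthogonally onto the frequencies $u\in V^\perp$. Normalise this nonnegative average and call it $\sqrt{\bar p}$. Then $\bar p$ is a $V$-invariant distribution with

$$
\langle\sqrt{\bar p},\sqrt p\rangle=\alpha:=\sqrt{1-a}>\tfrac12 .
$$

In the same way we obtain a $V^\perp$-invariant distribution $\bar q$ with $\langle\sqrt{\bar q},\sqrt q\rangle=\sqrt{1-b}$. The state $\sigma=d\bar P\bar Q$ belongs to $\mathcal F_N$.

Let $M_\omega=\sqrt d\,P^{(1-i\omega)/2}\sqrt Q$, and define $\bar M_\omega$ likewise from $\bar P,\bar Q$. Then $\tau=\int\beta(\omega)M_\omega M_\omega^\dagger\,\mathrm d\omega$. Also $\bar M_\omega\bar M_\omega^\dagger=\sigma$, because $\bar P$ and $\bar Q$ commute. By Eq. (S1),

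$$
\mathrm{Tr}\,\bar M_\omega^\dagger M_\omega=\big\langle\bar p^{\frac{1-i\omega}2},p^{\frac{1-i\omega}2}\big\rangle\sqrt{1-b}.
$$

The function $r\mapsto r^{1-i\omega}$ on $[0,\infty)$ has Lipschitz constant $\sqrt{1+\omega^2}$. Both vectors in the inner product have norm one, so its real part is at least

$$
1-\tfrac12(1+\omega^2)\|\sqrt p-\sqrt{\bar p}\|_2^2=1-(1+\omega^2)(1-\alpha).
$$

Using (iii) and the variance of $\beta$, we find

$$
\sqrt{F(\tau,\sigma)}\ge\frac{4\alpha-1}3\sqrt{1-b}.
$$

Now $\big(\frac{4\alpha-1}3\big)^2=1-\frac43a+\frac49(1-\alpha)^2$. It follows that $1-F(\tau,\sigma)\le\frac43a+b$. Equation (S3) and the triangle inequality then give Eq. (S5).

It remains to choose $V$. For $\theta>0$ we take

$$
A=\{v:\varphi(v)\le\theta\},\qquad V=\mathrm{span}\,A,\qquad b_\theta=1-\nu(A).
$$

The set $A$ contains $0$. Markov's inequality and Eq. (S4) give

$$
b\le b_\theta\le0.35\,\ell/\theta. \tag{S6}
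$$

If $\ell=0$, then $\varepsilon=0$. The subspace $\{v:\varphi(v)=0\}$ then has $a=b=0$, so $\eta=0$. From now on we assume $\ell>0$.

#### b. A fixed number of qubits

Choose a basis of $V$ from $A$. A string lies outside $V^\perp$ only if its product with some basis vector is $1$, so $a\le N\theta$.

Put $r=\sqrt{N\ell}$. We may assume $r\le1/3$, and then $\ell\le r/3$. Taking $\theta=r/(2N)$ gives $a\le r/2$ and $b\le0.7r$. By Eq. (S5),

$$
\sqrt\eta\le\big(\sqrt{0.7/3}+\sqrt{1.37}\big)\sqrt r<\sqrt{3r}.
$$

This proves Eq. (4a).

#### c. Arbitrary entropy

Call the least number of elements of $A$ that sum to $v\in V$ the *length* of $v$. Let $k$ be the largest length in $V$. Every $u\notin V^\perp$ has $u\cdot v=1$ for exactly half of the $v\in V$. Subadditivity of $\varphi$ therefore gives

$$
a=\frac2{|V|}\sum_{v\in V}\varphi(v)\le2k\theta. \tag{S7}
$$

We will show that *the entropy of $\rho$ controls $k$: for $\theta\le\frac12$,*

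$$
k\big[\tfrac12-h(\theta)-b_\theta\big]\le S+\ell+h(b_\theta)+\tfrac32. \tag{S8}
$$

We begin with any linearly independent $e_1,\dots,e_m\in G$, and complete them to a basis $e_1,\dots,e_N$. Write $x=(x',x'')$ for the first $m$ and the last $N-m$ coordinates of $x$ in this basis. Split the dual coordinates $z\cdot e_i$ in the same way, as $z=(z',z'')$. Then $x\cdot z=x'\cdot z'+x''\cdot z''$. The identification $|x\rangle=|x'\rangle\otimes|x''\rangle$ thus also gives $|\hat z\rangle=|\hat z'\rangle\otimes|\hat z''\rangle$.

For any state, measure $x''$ and apply (i) to the conditional states of the first factor. Alternatively, measure $z'$ and apply (i) to the second factor. Since conditioning does not increase Shannon entropy, we obtain

$$
H(x'|x'')+H(z')\ge m,\qquad H(x'')+H(z''|z')\ge N-m. \tag{S9}
$$

Apply the second inequality to $\rho$ and use the chain rule in Eq. (1). With subscripts naming the distributions, this yields

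$$
S+\ell=H(p)+H(q)-N\ge H_p(x'|x'')+H_q(z')-m. \tag{S10}
$$

We now choose the $e_i$ by a shortest-sum argument, of a kind familiar from the study of generating sets of binary spaces [18]. The case $k=0$ is trivial, so let $k\ge1$. Take an element of length $k$ and write it as $e_1+\dots+e_k$ with $e_i\in A$.

A partial sum of $j$ distinct terms has length exactly $j$, since otherwise the whole sum could be shortened. Hence the $e_i$ are linearly independent. Moreover, their span $L$ meets $A+A$ only in partial sums of at most two terms. Any two points of $A$ in the same coset of $L$ differ by such a sum. Each coset of $L$ therefore contains at most

$$
n_k=1+k+\binom k2\le2^{(k+3)/2}
$$

points of $A$. The last inequality is checked directly for $k\le5$, where $n_k=2,4,7,11,16$. It extends to all $k$ because $n_{k+1}/n_k\le1+2/k<\sqrt2$ for $k\ge5$.

Take $m=k$, and apply the first inequality of Eq. (S9) to two auxiliary pure states.

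The state $\sum_x\sqrt{p(x)}|x\rangle$ has $x$-distribution $p$ and $z$-distribution $\mu$. Under $\mu$, the bit $z\cdot e_i$ equals $1$ with probability $\varphi(e_i)\le\theta$. Consequently

$$
H_p(x'|x'')\ge k-H_\mu(z')\ge k-k\,h(\theta).
$$

The state $\sum_z\sqrt{q(z)}|\hat z\rangle$ has $x$-distribution $\nu$ and $z$-distribution $q$. The value of $x''$ specifies a coset of $L$. Conditioning also on whether $x\in A$, we get

$$
H_q(z')\ge k-H_\nu(x'|x'')\ge k-h(b_\theta)-b_\theta k-\log_2n_k .
$$

Inserting these two bounds in Eq. (S10) proves Eq. (S8).

To finish, put $r=\sqrt{(1+S)\ell}$. We may assume $r\le0.1$, so that $\ell\le0.1r\le0.01$. Choose

$$
\theta=\frac r{5(1+S)}\le0.02 .
$$

Equation (S6) gives $b_\theta\le1.75r\le0.175$. Since $h(0.02)<0.142$ and $h(0.175)<0.67$, Eq. (S8) implies $0.183\,k\le S+2.18$. Hence $k\le12(1+S)$, and Eq. (S7) gives $a\le4.8r$. By Eq. (S5),

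$$
\sqrt\eta\le\big(\sqrt{0.07}+\sqrt{8.15}\big)\sqrt r<\sqrt{10r}.
$$

This proves Eq. (4b).

#### d. Less than one bit of entropy

Put $\gamma=1-S>0$. We first show that, *for any nonempty $B\subseteq G$ and any $v\notin B+B$,*

$$
\gamma\le\ell+4\varphi(v)+4\,[1-\nu(B)]. \tag{S11}
$$

Since $v\ne0$, we may use Eq. (S10) with $m=1$ and $e_1=v$. Equation (S2) gives $h(r)\ge4r(1-r)$. Applying this on each pair $\{x,x+v\}$, and then using convexity of the square, we find

$$
H_p(x'|x'')\ge\Big(\sum_x\sqrt{p(x)p(x+v)}\Big)^2=[1-2\varphi(v)]^2\ge1-4\varphi(v).
$$

Next, $H_q(z')=1-\chi(y)\ge1-y^2$, where

$$
y=\sum_z(-1)^{v\cdot z}q(z)=\sum_wg(w)g(w+v).
$$

Because $v\notin B+B$, every pair $\{w,w+v\}$ has a member outside $B$. Choose one such member from each pair, forming a set $W$. The Cauchy–Schwarz inequality gives

$$
|y|=2\Big|\sum_{w\in W}g(w)g(w+v)\Big|\le2\sqrt{1-\nu(B)}.
$$

Equation (S11) follows.

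A Hadamard gate on every qubit exchanges $p$ with $q$ and $\mu$ with $\nu$, and it preserves $S$ and $\ell$. So Eq. (S11) also holds with $(\psi,\mu)$ in place of $(\varphi,\nu)$.

If $\gamma\le9\sqrt\ell$, then Eq. (4b) already gives $\eta\le10\sqrt{2\ell}\le130\,\ell/\gamma$.

Otherwise $\ell<\gamma^2/81$, and we take $\theta=\gamma/32$. Then $b_\theta\le11.2\,\ell/\gamma<0.14\gamma$. Every $v\in A+A+A$ satisfies

$$
\ell+4\varphi(v)+4b_\theta<\big(\tfrac1{81}+\tfrac38+0.56\big)\gamma<\gamma .
$$

By Eq. (S11), such a $v$ lies in $A+A$. Induction on the number of summands gives $V=A+A$. Thus $k\le2$, and Eq. (S7) gives $a\le\gamma/8$.

Now apply the exchanged form of Eq. (S11) with $B=V^\perp$. For every $u\notin V^\perp$ it gives

$$
\psi(u)\ge\tfrac14(\gamma-\ell-4a)\ge0.12\,\gamma .
$$

Hence $\varepsilon\ge0.12\,\gamma a$, and Eq. (S4) yields $a\le3\ell/\gamma$. Finally, by Eq. (S5),

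$$
\eta\le\big(\sqrt{0.7}+\sqrt{15.2}\big)^2\,\ell/\gamma<23\,\ell/\gamma .
$$

This completes the proof of Eq. (4c).

### 4. Infidelity lower bounds from product states

We now prove Eqs. (7) and (5). Consider the qubit state

$$
\varrho=\tfrac12(\mathbb I+y_1\sigma_1+y_3\sigma_3),\qquad 0\le y_1\le y_3,\quad R^2:=y_1^2+y_3^2<1 .
$$

We claim that

$$
\ell(\varrho^{\otimes N})\le\frac{Ny_1^2y_3^2}{4\ln2\,(1-R^2)},\qquad \max_{\sigma\in\mathcal F_N}F(\varrho^{\otimes N},\sigma)\le e^{-Ny_1^2/8}. \tag{S12}
$$

For the first inequality, the loss is additive and $\ell(\varrho)=\chi(R)-\chi(y_1)-\chi(y_3)$. In the series for $\chi$, the term $n=1$ cancels. For $n\ge2$,

$$
R^{2n}-y_1^{2n}-y_3^{2n}=\int_0^{y_1^2}\!\!\int_0^{y_3^2}n(n-1)(r+r')^{n-2}\,\mathrm dr\,\mathrm dr'\le n(n-1)\,y_1^2y_3^2R^{2n-4}.
$$

Since $n(n-1)/[2n(2n-1)]\le1/4$, summing a geometric series gives the bound.

For the second inequality, let $\sigma\in\mathcal F_N$ have subspace $V$. Hölder's inequality gives

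$$
\|\sqrt\rho\sqrt\sigma\|_1\le\|\rho^{1/4}\|_4\,\|\rho^{1/4}\sigma^{1/4}\|_2\,\|\sigma^{1/4}\|_4 ,
$$

that is, $F(\rho,\sigma)\le\mathrm{Tr}\sqrt\rho\sqrt\sigma$. The operator $\sqrt\sigma$ has unit Hilbert–Schmidt norm and lies in the span of the $X^uZ^v$ with $(u,v)\in V^\perp\times V$. If $\Pi_V$ is the orthogonal projection onto this span, then

$$
F(\rho,\sigma)\le\|\Pi_V\sqrt\rho\|_2 .
$$

Write $\sqrt\varrho=(\alpha_0\mathbb I+\alpha_1\sigma_1+\alpha_3\sigma_3)/\sqrt2$. Here $\alpha_0^2+\alpha_1^2+\alpha_3^2=1$, $0\le\alpha_1\le\alpha_3\le\alpha_0$, and $y_1=2\alpha_0\alpha_1$. In particular $\alpha_1^2\ge y_1^2/4$. For $\rho=\varrho^{\otimes N}$,

$$
\|\Pi_V\sqrt\rho\|_2^2=\sum_{(u,v)\in V^\perp\times V}\ \prod_{j=1}^N w(u_j,v_j),
$$

where $w(0,0)=\alpha_0^2$, $w(1,0)=\alpha_1^2$, $w(0,1)=\alpha_3^2$ and $w(1,1)=0$.

Choose a set $J$ of coordinates such that $V$ projects bijectively onto $\mathbb F_2^J$. An element of $V^\perp$ supported in $J$ must vanish. Hence a pair $(u,v)\in V^\perp\times V$ is determined by one bit at each site, namely $v_j$ for $j\in J$ and $u_j$ for $j\notin J$.

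Bound each factor $w$ by its maximum over the other bit, and sum over the determining bits. A site in $J$ contributes $\alpha_0^2+\alpha_3^2=1-\alpha_1^2$. Any other site contributes $\alpha_0^2+\alpha_1^2\le1-\alpha_1^2$. Thus $F\le(1-y_1^2/4)^{N/2}$, which proves Eq. (S12).

Setting $y_1=y_3=y\le\frac12$ gives the last two bounds of Eq. (7). The first follows from Eq. (S2), because the limiting coherence is $N\chi(y)$.

The upper bounds in Eq. (5) follow from Eqs. (4b) and (4c) and from $\eta\le1$. For the lower bounds, let $0<\ell_0\le1$.

For any $N$, take $y_1=y_3=\frac12(\ell_0/N)^{1/4}$. Then $\ell\le\ell_0$, $S\le N$ and

$$
\eta\ge1-\exp\big(-\sqrt{N\ell_0}/32\big).
$$

This shows that Eq. (4a) has the optimal order. Choosing $N=\lfloor s\rfloor\ge s/2$ proves Eq. (5) for $s\ge1$.

For $\frac12\le s<1$, take $N=1$ and put $\gamma'=\max\{1-s,\sqrt{\ell_0}/2\}\le\frac12$. Define $y_3$ and $y_1$ by

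$$
\chi(y_3)=\gamma',\qquad y_1^2=\frac{\ell_0}{16\gamma'}\le\frac{\gamma'}4 .
$$

By Eq. (S2), $\gamma'\le y_3^2\le2\gamma'\ln2$. Hence $y_1\le y_3$ and $R^2<0.82$. The entropy is $1-\chi(R)\le1-\gamma'\le s$. Equation (S12) gives

$$
\ell\le3\gamma'y_1^2\le\ell_0,\qquad \eta\ge1-e^{-y_1^2/8}\ge\frac{y_1^2}{16}\ge\frac1{256}\min\Big\{\frac{\ell_0}{1-s},\sqrt{\ell_0}\Big\}.
$$

This completes the proof of Eq. (5).

### 5. Finite observation times

On qubit $j$, phase damping is a mixture of the identity, with weight $\lambda_j$, and complete dephasing. Expanding the tensor product gives $\Lambda_t=\kappa_t\Lambda_\infty+(1-\kappa_t)\Phi$, where $\Phi$ is an incoherent channel. Convexity and monotonicity imply

$$
C(\Lambda_t\rho)\le\kappa_tC(Q)+(1-\kappa_t)C(\rho),
$$

which is the first inequality in Eq. (8). The second follows from $\Lambda_\infty\Lambda_t=\Lambda_\infty$. If $t\ge\ln(2N)\max_jT_j$, then $\kappa_t\ge1-\sum_j\lambda_j\ge\frac12$. Any additional Pauli channel is incoherent and commutes with $\Lambda_t$, so it cannot decrease the observed loss.

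Finally, we show that a logarithmic time is needed. Let $N$ be odd, let all $T_j=T$, and put $\lambda=e^{-t/T}$. Consider the pure state

$$
\tfrac{\sqrt3}2|+\rangle^{\otimes N}+\tfrac12|-\rangle^{\otimes N}.
$$

The observables $\sigma_1\otimes\mathbb I^{\otimes(N-1)}$ and $\sigma_3^{\otimes N}$ have expectations $1/2$ and $\sqrt3/2$ in this state. They anticommute, so in any state of the form (2) at least one of them has expectation zero. The trace-norm distance from $\mathcal F_N$ is thus at least $1/2$, and (iii) gives $\eta\ge1/16$.

In the reference basis, the noise flips each bit independently with probability $(1-\lambda)/2$. Majority decoding is an incoherent channel onto one qubit, with Kraus operators $|0\rangle\langle x|+|1\rangle\langle x+1^N|$ for the strings $x$ of weight below $N/2$. It returns $\frac{\sqrt3}2|0\rangle+\frac12|1\rangle$ up to a bit flip. By Hoeffding's inequality, that flip has probability $p_{\rm err}\le e^{-N\lambda^2/2}$.

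The decoded qubit has entropy at most $h(p_{\rm err})$ and diagonal entropy at least $h(1/4)$, which is the initial coherence. Hence $\ell_t\le h(p_{\rm err})$. For $t\le cT\ln N$ with fixed $c<\frac12$, this loss tends to zero as $N\to\infty$, although $S=0$ and $\eta\ge1/16$.
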